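\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\title[The range of Steenbrink vanishing]{The range of Steenbrink vanishing for rational singularities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
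\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
In every positive characteristic and every dimension $d$, we determine the bidegrees in which Steenbrink vanishing holds for all rational singularities. Apart from Grauert--Riemenschneider vanishing, the only nontrivial one is $(d-1,d-1)$ with $d\geq 4$. In that bidegree we prove the vanishing for arbitrary log resolutions under a single condition on the Frobenius trace. We also show that Steenbrink vanishing fails for strongly $F$-regular hypersurfaces of every dimension at least five, in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

We study the following property one bidegree at a time.

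\begin{defn}[Steenbrink vanishing]
Let $X$ be a normal variety of dimension $d$ over a perfect field, and let $i+j>d$. We say that $X$ satisfies \emph{Steenbrink vanishing in bidegree $(i,j)$} if
\begin{equation}\label{eq:SV}
R^j\pi_*\Omega^i_Y(\log E)(-E)=0
\end{equation}
for every log resolution $\pi\colon Y\to X$, where $E$ is the reduced exceptional divisor.
\end{defn}

In characteristic zero this always holds \cite{Ste85}. In characteristic $p>0$, even the case $i=d$, which is Grauert--Riemenschneider vanishing, can fail. That case does hold for rational singularities, and one may ask how much more rationality gives.

Kawakami \cite{Kaw25} proved \eqref{eq:SV} for $i=j=d-1\geq 2$ under three assumptions: $X$ has rational singularities, $X$ is $F$-injective if $d=3$, and $E$ supports a $\pi$-ample divisor. In \cite[Proposition 3.2]{Kaw26a}, he allowed a boundary and replaced the first two assumptions by the surjectivity of the Frobenius trace on $R^{d-3}\pi_*\omega_Y$ together with its injectivity on $R^{d-2}\pi_*\omega_Y$. Our first result removes both the ampleness and the injectivity assumptions.

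\begin{theo}\label{thm:A}
Let $\pi\colon Y\to X$ be a resolution of a normal variety of dimension $d\geq 3$ over a perfect field of characteristic $p>0$. Let $D$ be a reduced snc divisor on $Y$ containing every prime divisor that is contracted to a point. If the Frobenius trace $F_*R^{d-3}\pi_*\omega_Y\to R^{d-3}\pi_*\omega_Y$ is surjective, then
\[
R^{d-1}\pi_*\Omega^{d-1}_Y(\log D)(-D)=0.
\]
The trace is surjective in each of the following cases:
\begin{enumerate}
\item $d\geq 4$ and $R^{d-3}\pi_*\omega_Y=0$;
\item $d=3$, $X$ is $F$-injective, and $\omega_X/\pi_*\omega_Y$ has finite length;
\item $d=3$ and $X$ is $F$-pure.
\end{enumerate}
\end{theo}

\begin{rem}
Cases (1) and (2) contain the theorem of \cite{Kaw25}. In case (3), the vanishing was obtained in \cite{Kaw26a} for $p>5$ under the ampleness assumption, by first proving $R^1\pi_*\omega_Y=0$. The latter can fail for $F$-pure threefolds when $p=2$ (see \cite[Section 3]{Kaw26a}). Theorem \ref{thm:Witt} weakens the hypothesis of Theorem \ref{thm:A} further, and covers the quasi-$F$-injective case of \cite{Kaw25}.
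\end{rem}

\subsection{The range of vanishing}
Our second result answers the above question completely. We call a log resolution \emph{strong} if it is an isomorphism over the smooth locus and its exceptional divisor supports a relatively ample divisor.

\begin{theo}\label{thm:B}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $d\geq 3$ and $i,j\geq 0$ be integers with $i+j>d$. The following are equivalent.
\begin{enumerate}
\item Every $d$-dimensional variety over $k$ with rational singularities satisfies Steenbrink vanishing in bidegree $(i,j)$.
\item The vanishing \eqref{eq:SV} holds for every strong log resolution of a $d$-dimensional isolated rational singularity over $k$.
\item We have $i\geq d$, or $j\geq d$, or $i=j=d-1\geq 3$.
\end{enumerate}
\end{theo}

In particular, the $F$-injectivity assumption on threefolds in \cite{Kaw25} cannot be dropped in any positive characteristic.

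\subsection{Strongly $F$-regular varieties}
Strongly $F$-regular threefolds satisfy \eqref{eq:SV} whenever $i+j>3$ and $E$ supports a $\pi$-ample divisor \cite{Kaw25}. This does not extend to all dimensions, even if $p$ is large compared with $d$.

\begin{theo}\label{thm:C}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $2\leq j\leq d-3$.
\begin{enumerate}
\item There is a strongly $F$-regular hypersurface $X\subset\A^{d+1}_k$ with rational singularities and a strong log resolution such that $R^j\pi_*\Omega^{d-1}_Y(\log E)(-E)\neq 0$.
\item There is a log resolution of $\A^d_k$, obtained by blowing up smooth centers, such that $R^j\pi_*\Omega^{d-2}_Y(\log E)(-E)\neq 0$.
\end{enumerate}
Thus Steenbrink vanishing fails for strongly $F$-regular varieties when $d\geq 5$, and even for $\A^d_k$ when $d\geq 6$.
\end{theo}

We do not settle the cases of strongly $F$-regular fourfolds and of smooth varieties of dimension four or five.

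The closest earlier examples that we know are the counterexamples to the logarithmic extension of differential forms in \cite[Theorem D]{Kaw26b}. These include $F$-rational varieties, and strongly $F$-regular varieties of dimension at least $2p$. By duality, a failure of extension that is concentrated at a point obstructs \eqref{eq:SV} in the top degree $j=d-1$. Theorem \ref{thm:B} treats every bidegree with isolated singularities, and the dimensions in Theorem \ref{thm:C} do not depend on $p$.

\subsection{Strategy of the proofs}
Theorem \ref{thm:A} follows the plan of \cite{Kaw25}, which plays the nilpotence of the Cartier operator against a lifting property. To avoid ampleness, we use an idea from \cite[proof of Theorem 3.2]{BKR25}. The new step is a bound, independent of $n$, for the $F$-nilpotent part of the second local cohomology of $W_n\sO_Y$. This replaces the assumption on $R^{d-2}\pi_*\omega_Y$.

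For Theorem \ref{thm:B}, we take cones over products polarized by $\Q$-divisors. All factors but one are compactified Drinfeld spaces (see \cite{Lan19}). They violate logarithmic Akizuki--Nakano vanishing, but they also carry cohomology that would make the cone non-rational. The remaining factor is $\PP^1$, with a $\Q$-divisor that kills this cohomology and contributes a one-form. Dimension three needs a separate construction. For Theorem \ref{thm:C}, we transfer a failure of Grauert--Riemenschneider vanishing from $\{f=0\}$ to $\{uv=f^2\}$.

\section{Preliminaries}

\subsection{Notation and terminology}
We work over a perfect field $k$ of characteristic $p>0$. Resolutions are projective, and a \emph{log resolution} is a resolution whose reduced exceptional divisor is snc. For a locally free sheaf $\sE$ and an $\R$-divisor $A$, we write $\sE(A)\coloneqq\sE\otimes\sO(\lfloor A\rfloor)$. In particular, $\sE(-A)=\sE(-\lceil A\rceil)$.

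A normal variety $X$ has \emph{rational singularities} if it is Cohen--Macaulay and $R\pi_*\sO_Y=\sO_X$ for every resolution $\pi$. Then $R^j\pi_*\omega_Y=0$ for $j>0$ by duality. For any variety, the sheaves $R^j\pi_*\sO_Y$ and $R^j\pi_*\omega_Y$ do not depend on the resolution \cite[Theorem 1]{CR11}.

Let $\pi\colon Y\to X$ be a resolution of a $d$-dimensional variety, and let $x\in X$ be a closed point. We set $H^q_x(\sF)\coloneqq H^q_{\pi^{-1}(x)}(Y,\sF)$. By local and Grothendieck duality, for an snc divisor $D$ we have
\begin{equation}\label{eq:dual}
H^b_x\big(\Omega^a_Y(\log D)\big)^{\vee}\cong \big(R^{d-b}\pi_*\Omega_Y^{d-a}(\log D)(-D)\big)^{\wedge}_x,
\end{equation}
where $(-)^\vee$ is the Matlis dual. For $a=0$, Frobenius is dual to the trace.

\subsection{Cartier operators and Witt vectors}
Let $D$ be an snc divisor on a smooth variety $Y$, and let $A$ be a $\Q$-divisor supported on $D$. There are subbundles
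\[
B_n\Omega^1_Y(\log D)(p^nA)\subset Z_n\Omega^1_Y(\log D)(p^nA)\subset F^n_*\big(\Omega^1_Y(\log D)(p^nA)\big)
\]
and exact sequences, compatible with enlarging $A$,
\begin{gather}
0\to B_n\Omega^1_Y(\log D)(p^nA)\to Z_n\Omega^1_Y(\log D)(p^nA)\xrightarrow{C_n}\Omega^1_Y(\log D)(A)\to 0,\label{eq:Cartier}\\
0\to W_n\sO_Y(A)\xrightarrow{F}F_*W_n\sO_Y(pA)\to B_n\Omega^1_Y(\log D)(p^nA)\to 0.\label{eq:Serre}
\end{gather}
See \cite[Section 5]{KTT22} and \cite[Section 3]{Kaw25}. Here $W_n\sO_Y(A)$ consists of the Witt vectors $(f_0,\dots,f_{n-1})$ with $f_i\in\sO_Y(p^iA)$. For $n=1$, the last map in \eqref{eq:Serre} is $d$. For $A=0$, both sequences form inverse systems in $n$. The transition maps are the Cartier operator on $B_n$ and $Z_n$, the identity on $\Omega^1_Y(\log D)$, and the restriction on $W_n\sO_Y$.

\subsection{Vanishing theorems}
We use the following three results.
\begin{enumerate}
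\item[(V1)] If $\pi\colon Y\to X$ is a resolution of an integral scheme of dimension $e\geq 2$ essentially of finite type over $k$, then $R^{e-1}\pi_*\omega_Y=0$ \cite[Proposition 3.1]{BKR25}.
\item[(V2)] Let $\varphi$ be a morphism from a smooth projective surface $Z$ onto a curve. If $(Z,\Delta)$ is klt and $L$ is a divisor with $L-(K_Z+\Delta)$ $\varphi$-ample, then $R^1\varphi_*\sO_Z(L)=0$ \cite[Theorem 3.3]{Tan18}.
\item[(V3)] Let $\Sigma$ be a reduced divisor and $H$ an ample $\R$-divisor on a smooth projective variety $Z$. There is $c>0$ such that every $\R$-divisor $M$ with $M-cH$ nef and with fractional part supported on $\Sigma$ satisfies
\[
H^q(Z,\sO_Z(M))=0\quad(q>0),\qquad H^q(Z,\sO_Z(-M))=0\quad (q<\dim Z).
\]
\end{enumerate}
Statement (V3) follows from Fujita vanishing \cite{Fuj83} and Serre duality, since $\lfloor M\rfloor$ and $K_Z+\lceil M\rceil$ differ from $M$ by bounded classes. If $A$ is ample and supported on $\Sigma$, then there is $m_0$ such that (V3) applies to $mA'$ for all $m\geq m_0$ and all $A'$ supported on $\Sigma$ and close to $A$.

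\section{Frobenius and Cartier operators on local cohomology}

Let $\pi\colon Y\to X$, $d\geq 3$, and $D$ be as in Theorem \ref{thm:A}, with no assumption on the trace. We fix a closed point $x\in X$ and assume that $X$ is affine. Let $E_x\subset D$ be the union of the prime divisors contained in $\pi^{-1}(x)$.

\begin{lem}\label{lem:G}
There is an effective $\Q$-divisor $G$ with $\Supp G=E_x$ and $\lfloor G\rfloor=0$ such that, for every locally free sheaf $\sE$ on $Y$, we have $H^1_x(\sE(tG))=0$ for $t\gg0$. Moreover, $\dim_kH^1_x(\sE)<\infty$.
\end{lem}
\begin{proof}
Since $\pi$ is projective and birational, there is an effective divisor $G'$ such that $H\coloneqq-G'$ is $\pi$-ample. Let $G$ be the part of $G'$ supported on $E_x$. For each component $\Gamma$ of $E_x$,
\[
(G\cdot H^{d-2}\cdot\Gamma)\leq (G'\cdot H^{d-2}\cdot\Gamma)<0 .
\]
In particular, $\Supp G=E_x$. We rescale $G$ so that $\lfloor G\rfloor=0$.

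The sheaf $\sE|_\Gamma$ embeds in a sum of line bundles, and the $H$-degree of $\lfloor sG\rfloor|_\Gamma$ tends to $-\infty$ as $s\to\infty$. Hence there is $t_0$ such that $H^0(\Gamma,\sE(sG)|_\Gamma)=0$ for all $\Gamma$ and all $s\geq t_0$.

The set $\pi^{-1}(x)\setminus E_x$ has codimension at least two in $Y$, so
\[
H^1_x(\sE(tG))=H^1_{E_x}(Y,\sE(tG))=H^0\big(Y,\sE(*E_x)/\sE(tG)\big),
\]
where $\sE(*E_x)=\bigcup_s\sE(sG)$. The successive quotients of the filtration by the $\sE(sG)$ embed in $\bigoplus_\Gamma\sE(sG)|_\Gamma$. Thus the above group vanishes for $t\geq t_0$, and $H^1_x(\sE)=H^0(Y,\sE(t_0G)/\sE)$ is finite-dimensional.
\end{proof}

Locally free sheaves have no $H^0_x$. Hence $H^1_x$ takes the inclusion of a subbundle to an injection. The next lemma is the dual form of \cite[Theorem 4.1]{Kaw25} for one-forms, without the ampleness assumption.

\begin{lem}\label{lem:nilp}
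The map $C_n\colon H^1_x(Z_n\Omega^1_Y(\log D))\to H^1_x(\Omega^1_Y(\log D))$ is zero for $n\gg0$.
\end{lem}
\begin{proof}
Since $\lfloor G\rfloor=0$, this map factors through
\[
H^1_x\big(Z_n\Omega^1_Y(\log D)(p^nG)\big)\subset H^1_x\big(\Omega^1_Y(\log D)(p^nG)\big),
\]
which vanishes for $n\gg 0$ by Lemma \ref{lem:G}.
\end{proof}

By (V1) and \eqref{eq:dual}, we have $H^1_x(\sO_Y)=0$. Localizing at the non-closed points of $X$ and using (V1) and the bound on the fiber dimension, we see that $R^{d-2}\pi_*\omega_Y$ has finite support. Hence $H^2_x(\sO_Y)$ is finite-dimensional. We will use the exact sequences
\begin{equation}\label{eq:V}
0\to W_n\sO_Y\xrightarrow{V}W_{n+1}\sO_Y\to\sO_Y\to0,
\end{equation}
which are compatible with $F$ and with restriction. They show that $H^2_x(W_n\sO_Y)$ has finite length over $W(k)$, and that $V$ is injective on it. Since $k$ is perfect, Frobenius twists do not change lengths, and we omit them.

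\begin{prop}\label{prop:bounded}
Let $N_n\subset H^2_x(W_n\sO_Y)$ be the submodule of elements killed by a power of $F$.
\begin{enumerate}
\item The length of $N_n$ is bounded independently of $n$.
\item If $\xi\in N_1$ lifts to $H^2_x(W_n\sO_Y)$ for every $n$, then $\xi=0$.
\end{enumerate}
\end{prop}
\begin{proof}
For $e\geq 0$, set $h_e\coloneqq\dim_kH^1_x(\Omega^1_Y(\log D)(p^eG))$. By Lemma \ref{lem:G}, $\sum_eh_e<\infty$. Apply \eqref{eq:Serre} with $A=p^{e-n}G$. The kernel of
\[
F\colon H^2_x\big(W_n\sO_Y(p^{e-n}G)\big)\to H^2_x\big(W_n\sO_Y(p^{e+1-n}G)\big)
\]
is a quotient of $H^1_x(B_n\Omega^1_Y(\log D)(p^eG))$, so its length is at most $h_e$. For $e=0$, the source is $H^2_x(W_n\sO_Y)$, because $\lfloor G\rfloor=0$. The composite of the first $e$ of these maps factors through the endomorphism $F^e$ of $H^2_x(W_n\sO_Y)$, so it kills $N_n$ for $e\gg0$. Thus $N_n$ has length at most $\sum_eh_e$, which proves (1).

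For (2), the Fitting decomposition of $H^2_x(W_{n+1}\sO_Y)$ with respect to $F$ shows that $\xi$ lifts to $N_{n+1}$. If $\xi\neq0$, this lift does not lie in $VN_n\cong N_n$. Then the lengths of the $N_n$ are strictly increasing, contradicting (1).
\end{proof}

\begin{thm}\label{thm:Witt}
If $F$ is injective on $\varprojlim_nH^3_x(W_n\sO_Y)$, then $R^{d-1}\pi_*\Omega^{d-1}_Y(\log D)(-D)$ vanishes at $x$.
\end{thm}
\begin{proof}
Let $K_n$ be the kernel of $F$ on $H^3_x(W_n\sO_Y)$. The hypothesis says that $\varprojlim K_n=0$.

Let $\xi\in H^2_x(\sO_Y)$ satisfy $F\xi=0$. Its images under the connecting maps of \eqref{eq:V} form an element of $\varprojlim K_n$, so they vanish. Hence $\xi$ lifts to every $H^2_x(W_n\sO_Y)$, and $\xi=0$ by Proposition \ref{prop:bounded}. By \eqref{eq:V} and induction, $F$ is injective on each $H^2_x(W_n\sO_Y)$. It is then bijective, since the length is finite. Now \eqref{eq:Serre} gives isomorphisms
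\[
H^2_x\big(B_n\Omega^1_Y(\log D)\big)\cong K_n
\]
compatible with the transition maps.

Take $\theta\in H^1_x(\Omega^1_Y(\log D))$. Its images under the connecting maps of \eqref{eq:Cartier} again form an element of $\varprojlim K_n=0$. Thus $\theta$ lies in the image of $C_n$ for every $n$, and $\theta=0$ by Lemma \ref{lem:nilp}. We conclude by \eqref{eq:dual}.
\end{proof}

\begin{rem}
The hypothesis holds if $X$ has rational singularities and is quasi-$F$-injective in the sense of \cite[Definition 2.1]{Kaw25}. Indeed, in this case $H^q_x(W_n\sO_Y)=H^q_{\m_x}(W_n\sO_X)$, and $V$ is injective on $H^3_x$ because $H^2_x(\sO_Y)=0$. Quasi-$F$-injectivity makes $K_l\to K_1$ zero for some $l$. Hence every element of $\varprojlim K_n$ is the image under $V$ of another one, which forces $\varprojlim K_n=0$.
\end{rem}

\section{Cones with rational singularities}

In this section and the next, $k$ is algebraically closed.

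\subsection{Cones over $\Q$-divisors}
We use the construction of Demazure \cite{Dem88} (see also \cite{Wat81}).

\begin{defn}
An ample $\R$-divisor $A$ on a smooth projective variety $Z$ is \emph{admissible} if $H^q(Z,\sO_Z(mA))=0$ for all $q>0$ and $m\in\Z_{\geq0}$, and $H^q(Z,\sO_Z(-mA))=0$ for all $q<\dim Z$ and $m\in\Z_{>0}$.
\end{defn}

\begin{prop}\label{prop:cone}
Let $Z$ be a smooth projective variety of dimension $d-1\geq2$, and let $\Sigma=\sum\Sigma_\lambda$ be an snc divisor. Let $A=\sum(\alpha_\lambda/\beta_\lambda)\Sigma_\lambda$ be an admissible $\Q$-divisor, with coefficients in lowest terms. Assume that every $\beta_\lambda>1$, and that any two distinct components that meet have coprime denominators. Then
\[
X\coloneqq\Spec\bigoplus_{m\geq0}H^0(Z,\sO_Z(mA))\,t^m
\]
has rational singularities and is smooth outside its vertex $x$. Moreover, $X$ has a strong log resolution with the following property: if
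\[
H^{b-1}\big(Z,\Omega^a_Z(\log\Sigma)(-mA)\big)\neq0\quad\text{for $m=1$ or for $m=p$,}
\]
then $R^{d-b}\pi_*\Omega^{d-a}_Y(\log E)(-E)\neq0$.
\end{prop}
\begin{proof}
Set $X'\coloneqq\Spec_Z\bigoplus_{m\geq0}\sO_Z(mA)t^m$ and $U\coloneqq\Spec_Z\bigoplus_{m\in\Z}\sO_Z(mA)t^m$. The variety $X$ is normal and $U=X\setminus\{x\}$. The projective morphism $X'\to X$ contracts the zero section $X'\setminus U$, which is $\Q$-Cartier and relatively anti-ample.

In local coordinates $z_\lambda$ defining the $\Sigma_\lambda$, the variety $X'$ is \'etale over the toric variety with rays $(0,1)$ and $(\beta_\lambda e_\lambda,\alpha_\lambda)$. By coprimality, the latter rays span a regular cone, so $U$ is smooth. Star subdivisions of the non-regular cones give a toroidal resolution $Y\to X'$ that is an isomorphism over $U$ \cite[Chapter II]{KKMS73}. Then $\pi\colon Y\to X$ is a strong log resolution with $E=\pi^{-1}(x)$.

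Let $\psi\colon Y\to Z$ be the projection, and let $D\supset E$ be the toroidal boundary. By the toric description,
\begin{equation}\label{eq:toric}
R\psi_*\sO_Y=\bigoplus_{m\geq0}\sO_Z(mA)t^m,\qquad
\Omega^1_Y(\log D)=\psi^*\Omega^1_Z(\log\Sigma)\oplus\sO_Y\dlog t .
\end{equation}
Admissibility gives $R^q\pi_*\sO_Y=0$ for $q>0$. It also gives $H^{q+1}_{\m_x}(\sO_X)=H^q(U,\sO_U)=0$ for $1\leq q\leq d-2$. Thus $X$ has rational singularities.

Let $m\in\{1,p\}$. We claim that $\eta t^{-m}$ is a regular form on $U$ for every local section $\eta$ of $\Omega^a_Z(\log\Sigma)(-mA)$. It suffices to check this along the prime divisor of $U$ over $\Sigma_\lambda$, where $z_\lambda$ has order $\beta_\lambda$ and $t$ has order $\alpha_\lambda$. Sections of $\sO_Z(-mA)t^{-m}$ are regular there. If $\beta_\lambda\nmid m$, they vanish there, and this cancels the pole of $\dlog z_\lambda$. If $\beta_\lambda\mid m$, then $\beta_\lambda=p$, so $\dlog z_\lambda$ has no pole. This proves the claim.

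A nonzero class in $H^{b-1}(Z,\Omega^a_Z(\log\Sigma)(-mA))$ therefore gives a class $\zeta\in H^{b-1}(U,\Omega^a_U)$. The image of $\zeta$ in
\[
H^{b-1}\big(U,\Omega^a_Y(\log D)\big)=\bigoplus_{l\in\Z}H^{b-1}\Big(Z,\big(\Omega^a_Z(\log\Sigma)\oplus\Omega^{a-1}_Z(\log\Sigma)\big)(lA)\Big)t^l
\]
is nonzero of degree $-m$. By \eqref{eq:toric}, classes coming from $Y$ lie in degrees $l\geq0$. Hence $\zeta$ does not come from $H^{b-1}(Y,\Omega^a_Y(\log E))$. Thus $H^b_x(\Omega^a_Y(\log E))\neq0$, and we apply \eqref{eq:dual}.
\end{proof}

\subsection{Compactified Drinfeld spaces}\label{ss:Drinfeld}
Fix $n\geq1$. Let $\mu\colon\tP\to\PP^n$ be obtained by blowing up the strict transforms of all $\Fp$-rational linear subspaces, in order of increasing dimension. The reduced preimage $D$ of the union of the $\Fp$-rational hyperplanes is snc, and its components generate the Picard group. These components $D_\Lambda$ are indexed by the nonzero proper subspaces $\Lambda$ of the space of $\Fp$-linear forms. A nonzero $\Fp$-linear form vanishes to order one along $D_\Lambda$ if it lies in $\Lambda$, and to order zero otherwise.

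The logarithmic cotangent bundle of $\tP$ was studied by Langer \cite{Lan19}. For $n=2$, Cascini and Tanaka \cite{CT18} showed that Kawamata--Viehweg vanishing fails on $\tP$. We give a direct proof of what we need. The use of exact forms to produce cohomology goes back to Tango and Raynaud (see \cite{Ray78,Muk13}).

\begin{lem}\label{lem:form}
There are a rational function $u$ and a divisor $G$ supported on $D$ such that $0\neq du\in H^0(\tP,\Omega^1_{\tP}(\log D)(-G))$, and $G$ is $\Q$-linearly equivalent to an effective $\Q$-divisor $G^+$ whose support is all of $D$.
\end{lem}
\begin{proof}
Let $x=(1,x_1,\dots,x_n)\in k(\PP^n)^{n+1}$. For a vector $v$, write $v^{(j)}$ for its coordinatewise $p^j$-th power. Set $\Delta\coloneqq\det(x,x^{(1)},\dots,x^{(n)})$, and define a vector $y$ by
\[
y\cdot v=\det(v,x,x^{(1)},\dots,x^{(n-1)}).
\]
For $0\neq c\in\Fp^{n+1}$, set $y_c\coloneqq y\cdot c$. By Moore's determinant formula, up to nonzero constants, $\Delta$ is the product of the equations of all $\Fp$-rational hyperplanes, and $y_c$ is the product of the equations of those containing $[c]$. In particular, $\Delta$ and the $y_c$ are units outside $D$.

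We have
\begin{align*}
y\cdot x^{(j)}&=0\quad(0\leq j<n),& y\cdot x^{(n)}&=(-1)^n\Delta,\\
y^{(1)}\cdot x^{(j)}&=0\quad(0<j\leq n),& y^{(1)}\cdot x&=\Delta .
\end{align*}
Put $\theta\coloneqq(y\cdot dx)/\Delta$, which is nonzero. Differentiating the first row, we see that $dy$ and $y\dlog\Delta-y^{(1)}\theta$ have the same product with each member of the basis $x,\dots,x^{(n)}$. So they are equal, and
\begin{equation}\label{eq:theta}
\dlog(\Delta/y_c)=y_c^{\,p-1}\theta\qquad\text{for all }c .
\end{equation}
Let $H\coloneqq-\min_c\Div(y_c)$, where the minimum is taken coefficientwise. Along each $D_\Lambda$, use \eqref{eq:theta} for a $c$ attaining the minimum. This shows that $\theta$ is a section of $\Omega^1_{\tP}(\log D)(-(p-1)H)$. Now fix one $c$, and set
\[
u\coloneqq\Delta/y_c,\qquad G\coloneqq\Div(uy_c^{\,p-1})+(p-1)H .
\]
Then $du=uy_c^{\,p-1}\theta$ is a nonzero section of $\Omega^1_{\tP}(\log D)(-G)$.

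Up to a constant independent of $c$, the order of $y_c$ along $D_\Lambda$ is the number of lines in $\Lambda\cap c^\perp$. Since $\Lambda$ is nonzero and proper, the inclusion $\Lambda\subset c^\perp$ holds for some $c$ and fails for others. So this order is not constant in $c$. Hence the effective divisor $\sum_c(\Div(y_c)+H)$ has support $D$, and a positive rational multiple of it is $\Q$-linearly equivalent to $G$.
\end{proof}

\begin{lem}\label{lem:nonvan}
With the above notation, the following hold.
\begin{enumerate}
\item If $A$ is a big $\Q$-divisor supported on $D$ with $pA\leq G$, then
\[
H^0\big(\tP,\Omega^1_{\tP}(\log D)(-pA)\big)\neq0\quad\text{and}\quad H^1\big(\tP,\sO_{\tP}(-A)\big)\neq0 .
\]
\item For every divisor $M$ supported on $D$, there is a $\Q$-divisor $A$ supported on $D$ such that $A\sim_\Q\varepsilon M$ for some $\varepsilon>0$, and all coefficients of $G-pA$ along $D$ are positive.
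\end{enumerate}
\end{lem}
\begin{proof}
In (1), the first group contains $du$. This form lies generically in the subbundle $B_1\Omega^1_{\tP}(\log D)(-pA)$, so it is a global section of that subbundle. Since $A$ is big, $H^0(\tP,\sO_{\tP}(-pA))=0$, and \eqref{eq:Serre} gives the second assertion. For (2), take $A=(G-G^+)/p+\varepsilon M$ with $\varepsilon$ small and rational.
\end{proof}

Next we confine the failure of Kodaira vanishing to the degrees divisible by $p$.

\begin{lem}\label{lem:factor}
Let $(a,q)$ be $(1,0)$ or $(0,1)$. There are an snc divisor $\Sigma$ on $\tP$ and an ample $\Q$-divisor $A$ supported on $\Sigma$ such that:
\begin{enumerate}
\item the denominators of $A$ along the components of $\Sigma$ are distinct primes, which avoid any prescribed finite set;
\item $H^j(\tP,\sO_{\tP}(-mA))=0$ for all $j<n$ and all $m>0$ prime to $p$;
\item $H^q(\tP,\Omega^a_{\tP}(\log\Sigma)(-pA))\neq0$.
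\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:nonvan}, there is an ample $\Q$-divisor $A_0$ supported on $D$ with $H^q(\tP,\Omega^a_{\tP}(\log D)(-A_0))\neq0$. By (V3), a sufficiently positive very ample divisor $H$ satisfies
\[
H^j\big(\tP,\sO_{\tP}(-sA_0-H)\big)=0\qquad\text{for all $j<n$ and all real $s\geq0$.}
\]
Take general $H_1,H_2\in|H|$, so that $\Sigma\coloneqq D+H_1+H_2$ is snc, and put
\[
A_1\coloneqq(A_0+H_1-H_2)/p .
\]
This is ample. If $p\nmid m$, then $\lceil mA_1\rceil\sim\lceil mA_0/p\rceil+H$, so $A_1$ satisfies (2). Since $\lceil pA_1\rceil\sim\lceil A_0\rceil$, it also satisfies (3). Here, replacing $D$ by $\Sigma$ only enlarges the group when $(a,q)=(1,0)$, and does not change it when $a=0$.

By (V3), there is $m_0>p$ such that (2) holds for all $m\geq m_0$ and all divisors on $\Sigma$ close to $A_1$. Decrease each coefficient of $A_1$ slightly to obtain an ample $A$ satisfying (1), with $\lceil mA\rceil=\lceil mA_1\rceil$ for $0<m<m_0$. Then $A$ satisfies (2) and (3).
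\end{proof}

\subsection{A $\Q$-divisor on the projective line}

\begin{lem}\label{lem:line}
Let $\ell>p$ be a prime, and let $\Sigma=P_1+P_2+P_3$ be a sum of three distinct points of $\PP^1$. The ample $\Q$-divisor
\[
A\coloneqq\frac1\ell P_1+\frac1pP_2-\frac{\ell+1}{p\ell}P_3
\]
has the following properties.
\begin{enumerate}
\item $H^1(\PP^1,\sO(mA))=0$ for all $m\geq0$.
\item If $0<m<\ell$, then $\sO(mA)$ has no cohomology.
\item If $0<m<\ell$ and $p\mid m$, then $\sO(-mA)$ has no cohomology.
\item $H^0(\PP^1,\Omega^1_{\PP^1}(\log\Sigma)(-pA))\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\deg A=(p-1)/(p\ell)>0$. For $m\geq0$, write $m/\ell=h+\rho$ with $h\in\Z_{\geq 0}$ and $0\leq\rho<1$. Then
\[
\deg\lfloor mA\rfloor=h+\Big\lfloor\frac mp\Big\rfloor-\Big\lceil\frac{m+h+\rho}p\Big\rceil\geq h+\Big\lfloor\frac mp\Big\rfloor-\Big\lfloor\frac{m+h}p\Big\rfloor-1\geq-1 .
\]
Both inequalities are equalities when $h=0$ and $\rho>0$. This proves (1) and (2). In the situation of (3), we have $\deg\lfloor-mA\rfloor=-1-m/p+m/p=-1$. This proves (3), and also (4) because $\deg\Omega^1_{\PP^1}(\log\Sigma)=1$.
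\end{proof}

\subsection{A ruled surface}
In dimension three we use a purely inseparable multisection, as in \cite{Ray78}.

\begin{prop}\label{prop:surface}
There is a triple $(Z,\Sigma,A)$ as in Proposition \ref{prop:cone} with $\dim Z=2$ and $H^0(Z,\Omega^1_Z(\log\Sigma)(-A))\neq0$.
\end{prop}
\begin{proof}
\emph{Step 1: the surface.}
On $\PP^1\times\PP^1$ with coordinates $(x,s)$, let $\Gamma=\{x=s^p\}$ and $S=\{s=s_0\}$, where $s_0\neq0,1,\infty$. For each of the fibers $x=0,1,\infty$, blow up $p$ times to separate it from $\Gamma$. Let $Z$ be the resulting surface, let $\varphi\colon Z\to\PP^1$ be given by $x$, and keep the names $\Gamma$ and $S$ for the strict transforms. Each of the three singular fibers is a chain $e_0,e_p,e_{p-1},\dots,e_1$, where $e_0$ is the original fiber. It meets $S$ only in $e_0$, and meets $\Gamma$ transversally in one point of $e_p$. Let $\Theta$ be the reduced sum of these fibers. Then $\Sigma\coloneqq\Gamma+S+\Theta$ is snc, and $-(K_Z+S+\Theta)$ is $\varphi$-nef by adjunction.

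The components of $\Theta$ disjoint from $\Gamma$ have a negative definite intersection matrix. So they support an effective divisor $N'$ that is negative on each of them. For rational $0<\varepsilon'\ll\varepsilon\ll1$, the divisor $N\coloneqq\varepsilon N'+\varepsilon'(S+\Theta)$ has $\lfloor N\rfloor=0$, and $\Gamma-N$ is $\varphi$-ample. Since $\Gamma$ is $\varphi$-nef, $M\coloneqq\Gamma-\frac12N$ is also $\varphi$-ample. Set $\Phi\coloneqq\varphi^*(0)$ and
\[
A\coloneqq\Phi+\delta M,\qquad 0<\delta<1 .
\]
Then $\lceil A\rceil=\Phi+\Gamma$. The form $dx/(x-1)$ is a section of $\Omega^1_Z(\log\Sigma)(-\Phi)$. It also vanishes along $\Gamma$ as a logarithmic form, because $dx=(x-s^p)\dlog(x-s^p)$. Thus $H^0(Z,\Omega^1_Z(\log\Sigma)(-A))\neq0$.

\emph{Step 2: $A$ is admissible for small $\delta$.}
Choose $c>0$ with $M+c\Phi$ ample, and assume $\delta<1/c$, so that $A$ is ample. The case $m=0$ holds since $Z$ is rational. For $m>0$, put $t=m\delta$, so that
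\[
mA=m\Phi+tM=t(M+c\Phi)+(m-ct)\Phi .
\]
By (V3), the required vanishing holds when $t\geq t_0$, for some $t_0>1$ independent of $\delta$.

Suppose that $0<t<1$. Then $\lfloor tM\rfloor=-S-\Theta$ and $\lfloor-tM\rfloor=-\Gamma$. The curve $S+\Theta$ is a section with chains of rational curves attached, so $R\varphi_*\sO_Z\to R\varphi_*\sO_{S+\Theta}$ is an isomorphism. Hence $R\varphi_*\sO_Z(-S-\Theta)=0$, and $\sO_Z(mA)$ has no cohomology. Next, since $H^0(\Gamma,\sO_\Gamma(-m\Phi))=0$, the group $H^1(Z,\sO_Z(-mA))$ is the kernel of
\[
H^1(Z,\sO_Z(-m\Phi))=H^1(\PP^1,\sO(-m))\to H^1(\Gamma,\sO_\Gamma(-m\Phi)).
\]
This map is injective because $\Gamma\to\PP^1$ is the Frobenius morphism and $\PP^1$ is $F$-split. Also $H^0(Z,\sO_Z(-mA))=0$, as $A$ is ample.

Suppose that $1\leq t\leq t_0$. By (V2), $R^1\varphi_*\sO_Z(K_Z+\lceil tM\rceil)=0$. Put $M'\coloneqq\lfloor t\rfloor\Gamma-\frac t2N$. Then $\lfloor M'\rfloor=\lfloor tM\rfloor$, and $M'$ is $\varphi$-ample because $\lfloor t\rfloor\geq t/2$. For small $\gamma>0$, the divisor $\Delta\coloneqq(1-\gamma)(S+\Theta)-\{M'\}$ is a klt boundary, and
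\[
\lfloor M'\rfloor-(K_Z+\Delta)=M'-(K_Z+S+\Theta)+\gamma(S+\Theta)
\]
is $\varphi$-ample. So (V2) also gives $R^1\varphi_*\sO_Z(\lfloor tM\rfloor)=0$. Only finitely many divisors $L$ have the form $\lfloor tM\rfloor$ or $K_Z+\lceil tM\rceil$ with $t\in[1,t_0]$. If $\delta$ is small, Serre vanishing on $\PP^1$ gives $H^q(Z,\sO_Z(L+m\Phi))=0$ for all these $L$, all $q>0$, and all $m\geq1/\delta$. Together with Serre duality, this completes Step 2.

\emph{Step 3: rational coefficients.}
Take $\delta$ small and irrational. Then all coefficients of $A$ along $\Sigma$ are irrational, so each $\lfloor mA\rfloor$ is unchanged under a sufficiently small perturbation of $A$. By (V3), only finitely many $m\in\Z$ need to be considered. We may therefore replace $A$ by a nearby $\Q$-divisor whose denominators are distinct primes.
\end{proof}

\section{Hypersurfaces of the form $uv=f^2$}

\begin{lem}\label{lem:blowup}
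Let $\Delta$ be an snc divisor on a smooth variety $T$ of dimension $m$. Let $\nu\colon T'\to T$ be the blow-up of a smooth subvariety $C$ of codimension $c\geq2$ having simple normal crossings with $\Delta$, and let $\Delta'$ be the reduced preimage of $\Delta\cup C$. If $C\subset\Delta$ or $i=m-1$, then
\[
R\nu_*\Omega^i_{T'}(\log\Delta')(-\Delta')\cong\Omega^i_T(\log\Delta)(-\Delta).
\]
\end{lem}
\begin{proof}
This is standard, and we recall the argument. Let $\Theta$ be the exceptional divisor, and let $s$ be the number of components of $\Delta$ containing $C$. Locally on $T$, a computation in coordinates identifies $\nu^*\Omega^1_T(\log\Delta)\to\Omega^1_{T'}(\log\Delta')$ with the inclusion $\sO^{m}\to\sO^{m-c+s}\oplus\sO(\Theta)^{c-s}$ (see \cite[Lemma 3.5]{IY26}). We have $R\nu_*\sO(l\Theta)=\sO_T$ for $0\leq l<c$. Hence $R\nu_*\Omega^a_{T'}(\log\Delta')=\Omega^a_T(\log\Delta)$ if $s\geq1$ or $a=1$. Now apply Grothendieck duality.
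\end{proof}

Let $f\neq 0$ be a polynomial on $T_0=\A^{m}$. By a \emph{principalization} of $f$ we mean a sequence of blow-ups $T=T_r\to\dots\to T_0$, with smooth connected centers $C_i\subset T_i$ which may be divisors, such that:
\begin{itemize}
\item $C_i$ has simple normal crossings with $D_i$, where $D_0=0$ and $D_{i+1}$ is the reduced preimage of $D_i\cup C_i$;
\item $\Div_T(f)$ is the sum of the total transforms of the Cartier divisors on the $T_{i+1}$ defined by the ideals of the $C_i$.
\end{itemize}
We write $D\coloneqq D_r$, which is the support of $\Div_T(f)$.

\begin{prop}\label{prop:f}
Let $2\leq n\leq m-2$. There is a polynomial $f$ on $\A^m$ with a principalization such that $H^n(T,\Omega^{m-1}_T(\log D)(-D))\neq0$.
\end{prop}
\begin{proof}
By taking products with affine space, we may assume that $m=n+2$. We use $\mu\colon\tP\to\PP^n$ from Section \ref{ss:Drinfeld}. Let $l$ run over a set of equations of the $\Fp$-rational hyperplanes $H_l$.

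\emph{Step 1: the polynomial.}
Apply Lemma \ref{lem:nonvan}(2) to the pullback of one $H_l$. The resulting $\Q$-divisor has the form $A=\mu^*(\sum a_lH_l)$ with $\sum a_l>0$. After a small perturbation, the least common denominator $N$ of the $a_l$ is prime to $p$. By Lemma \ref{lem:nonvan}(1), $H^1(\tP,\sO_{\tP}(-A))\neq0$. Choose an integer $e$ such that $c_l\coloneqq N(e-a_l)>N$ for all $l$. Set
\[
g\coloneqq\prod_l l^{c_l},\qquad f\coloneqq w^N-g\quad\text{on }\A^{n+1}\times\A^1_w .
\]
The hypersurface $S\coloneqq\{f=0\}$ is integral, since $N$ and the $c_l$ have no common factor.

\emph{Step 2: every resolution $\widetilde S$ of $S$ has $H^{n-1}(\widetilde S,\omega_{\widetilde S})\neq0$.}
Let $L\to\A^{n+1}$ be the total space of $\mu^*\sO(-1)$. Its zero section $\tP$ is the fiber over the origin, and $\Div_L(g)$ has snc support. As $p\nmid N$, the normalization $S'$ of $L$ in $k(S)$ is toroidal. Hence it has a resolution $\widetilde S$ whose structure sheaf has derived pushforward $\sO_{S'}$. The pushforward of $\sO_{S'}$ to $L$ has the direct summand $\sO_L(\frac1N\Div_L(g))$, and
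\[
H^2_{\tP}\big(L,\sO_L(\tfrac1N\Div_L(g))\big)=\bigoplus_{h>(\deg g)/N}H^1\Big(\tP,\sO_{\tP}\big(\mu^*\textstyle\sum_l(e-a_l)H_l\big)\otimes\mu^*\sO(-h)\Big).
\]
The integer $h=\sum_le$ occurs because $\sum a_l>0$, and its summand is $H^1(\tP,\sO_{\tP}(-A))\neq0$. So $H^2_x(\sO_{\widetilde S})\neq0$ for the origin $x\in S$. Since $\dim S=n+1$, the claim follows from \eqref{eq:dual} and \cite[Theorem 1]{CR11}.

\emph{Step 3: a principalization.}
First blow up the strict transforms of the $\Fp$-rational linear subspaces of codimension at least two in $\A^{n+1}\times\{0\}$, in order of increasing dimension. The strict transform of $\{w=0\}$ is $L$. Near $L$, the reduced total transform $\Xi$ of $\{wg=0\}$ is snc, since its other components cut out an snc divisor on $L$. The function $\sigma\coloneqq g/w^N$ has a pole only along $L$, and it vanishes along every exceptional divisor because $c_l>N$. The strict transform of $S$ is contained in the closure of $\{\sigma=1\}$. So away from $L$ it misses the exceptional divisors, and it is smooth there as $p\nmid N$.

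Next, separate the zeros and poles of $\sigma$ by repeatedly blowing up the intersection of a component of its zero divisor with a component of its polar divisor \cite{Gow05}. These blow-ups take place over $L$ and are toroidal for $\Xi$. The form $\dlog\sigma$ has residue $-N\neq0$ along $L$. Hence it is a nowhere vanishing logarithmic form along $L$, and it remains so along the preimage of $L$. At a point over $L$ where $\sigma=1$, this means that $\sigma-1$ and the local equations of the boundary components are part of a coordinate system. Thus the strict transform $\widetilde S$ is smooth, and $\widetilde S+E'$ is snc, where $E'$ is the exceptional divisor.

All centers so far lie in the strict transforms of $S$. Therefore $\Div(f)$ minus the sum of the total transforms of the exceptional divisors is effective. Using its components as divisorial centers, with multiplicity, we obtain a principalization with $D=\widetilde S+E'$.

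\emph{Step 4: conclusion.}
Consider the exact sequence
\[
0\to\Omega^{m-1}_T(\log D)(-D)\to\Omega^{m-1}_T(\log E')(-E')\to\omega_{\widetilde S}\to0 .
\]
The middle term has no higher cohomology by Lemma \ref{lem:blowup}. As $n\geq2$, the assertion follows from Step 2.
\end{proof}

\begin{prop}\label{prop:uv}
Let $T\to T_0=\A^{d-1}$ be a principalization of a nonconstant polynomial $f$. Assume that $H^j(T,\Omega^{d-2}_T(\log D)(-D))\neq0$ for some $j>0$.
\begin{enumerate}
\item There is a log resolution $P\to\A^d$, obtained by blowing up smooth centers, whose exceptional divisor $E_P$ satisfies $H^j(P,\Omega^{d-2}_P(\log E_P)(-E_P))\neq0$.
\item The hypersurface $X\coloneqq\{uv=f^2\}\subset T_0\times\A^2$ has a strong log resolution $Y$ with $H^j(Y,\Omega^{d-1}_Y(\log E)(-E))\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $P_0\coloneqq T_0\times\A^1_u$ and $Q_0\coloneqq T_0\times\A^2_{u,v}$. Inductively, regard $T_i$ as the strict transform of $T_0\times\{0\}$ in $P_i$ and in $Q_i$, and let $P_{i+1}$ and $Q_{i+1}$ be the blow-ups along $C_i$. Put $P\coloneqq P_r$. Then $E_P+T$ is snc and $E_P|_T=D$. Every center lies in the boundary component $T_i\subset P_i$, so Lemma \ref{lem:blowup} gives
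\begin{equation}\label{eq:P}
H^q\big(P,\Omega^a_P(\log(E_P+T))(-E_P-T)\big)=0\qquad\text{for all $q>0$ and all $a$.}
\end{equation}
Assertion (1) follows from \eqref{eq:P} and the exact sequence
\[
0\to\Omega^{d-2}_P(\log(E_P+T))(-E_P-T)\to\Omega^{d-2}_P(\log E_P)(-E_P)\to\Omega^{d-2}_T(\log D)(-D)\to0 .
\]

We turn to (2). The variety $X$ is normal, with singular locus $\{u=v=f=0\}$. Let $Y\subset Q_r$ be its strict transform. On $T_i$, let $e_i$ be a local equation of the sum of the total transforms of the divisors created by the first $i$ blow-ups, and put $(u_i,v_i,f_i)\coloneqq(u,v,f)/e_i$. Then $f_i$ lies in the ideal $I_i$ of $C_i$ for $i<r$, and $f_r$ is a unit.

The open set $Q_i'\coloneqq\Spec_{T_i}\sO[u_i,v_i]$ is a neighborhood of $T_i$ in $Q_i$. Its blow-up along $C_i$ is covered by $Q'_{i+1}$, by the $u$-chart $\Spec_{T_i}\sO[u_i,I_i/u_i][v/u]$, and by the analogous $v$-chart. The last two charts are not affected by later blow-ups. In the $u$-chart, $Y$ is the graph $v/u=(f_i/u_i)^2$ over $\Spec_{T_i}\sO[u_i,I_i/u_i]$, and these latter schemes cover $P\setminus T$. In $Q'_r$, the equation of $Y$ is $u_rv_r=f_r^2$, so $Y$ does not meet $T$. Thus $Y=Y^u\cup Y^v$, where $Y^u$ and $Y^v$ are the unions of its $u$-charts and of its $v$-charts, and
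\[
(Y^u,E)\cong(P\setminus T,E_P)\cong(Y^v,E).
\]
In particular, $Y\to X$ is a log resolution. It is strong, since it is a composite of blow-ups with centers over the singular locus.

Since $(f/u)(f/v)=1$, the intersection $Y^u\cap Y^v$ is the locus in $Y^u$ where $f/u$ is a unit. A point of the $i$-th $u$-chart at which $f_i/u_i$ is a unit lies in $Q'_{i+1}$. The function $f_{i+1}$ is a unit there, so the point lies in $Q'_r$. Therefore
\[
(Y^u\cap Y^v,E)=(Y\cap Q'_r,E)\cong(T\times\Gm,D\times\Gm),
\]
with coordinate $u/f$ on $\Gm$.

Let $\Gm$ act trivially on $T_0$, and with weights $1$ and $-1$ on $u$ and $v$. A subscript $0$ denotes the part of weight zero. Put $\sF\coloneqq\Omega^{d-1}_Y(\log E)(-E)$ and
\[
\sE\coloneqq\big(\Omega^{d-1}_T(\log D)\oplus\Omega^{d-2}_T(\log D)\big)(-D),\qquad M\coloneqq H^j(T,\sE).
\]
Then $M$ is a nonzero finitely generated $k[T_0]$-module, and $H^j(Y^u\cap Y^v,\sF)_0\cong M$.

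To compute on $Y^u$, put $\sG\coloneqq\Omega^{d-1}_P(\log(E_P+T))(-E_P-T)$. Then
\[
H^j(Y^u,\sF)=\varinjlim_hH^j(P,\sG(hT)).
\]
The group $\Gm$ fixes $T$, and acts on $\sG(hT)/\sG((h-1)T)=\sG(hT)|_T$ with the single weight $1-h$. For $h=1$, the form $\dlog u$ splits the residue sequence and gives $\sG(T)|_T\cong\sE$. Together with \eqref{eq:P}, this yields $H^j(Y^u,\sF)_0\cong M$. By symmetry, $H^j(Y^v,\sF)_0\cong M$.

The Mayer--Vietoris sequence now gives an exact sequence of $k[T_0]$-modules
\[
H^j(Y,\sF)_0\to M\oplus M\to M .
\]
The second map is not injective, as one sees by comparing lengths at a generic point of $\Supp M$. Hence $H^j(Y,\sF)\neq0$.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Fix a closed point $x\in X$. We use the following observation twice. If $F$ is injective on a module $M$, and $M'\subset M$ is an $F$-stable submodule of finite length, then $F$ is bijective on $M'$, and hence injective on $M/M'$.

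If the trace is surjective, then $F$ is injective on $H^3_x(\sO_Y)$ by \eqref{eq:dual}. The sequence \eqref{eq:V} gives an exact sequence
\[
H^2_x(\sO_Y)\to H^3_x(W_n\sO_Y)\to H^3_x(W_{n+1}\sO_Y)\to H^3_x(\sO_Y),
\]
whose first term has finite length. By the observation and induction, $F$ is injective on every $H^3_x(W_n\sO_Y)$. So Theorem \ref{thm:Witt} gives the vanishing.

It remains to check the three cases. Case (1) is trivial. In case (2), $H^3_x(\sO_Y)$ is the quotient of $H^3_{\m_x}(\sO_X)$ by an $F$-stable submodule of finite length. Hence $F$ is injective on it, and the trace is surjective by duality.

In case (3), we may assume that $X$ is $F$-split. The splitting is given by a section $\tau$ of $\omega_X^{\otimes(1-p)}$ on the smooth locus, and the trace sends $\tau s^p$ to $s$ for every section $s$ of $\omega_X$. By normality, $\tau s^{p-1}$ is a regular function on $X$. Thus $\tau s^p$ lies in $\pi_*\omega_Y$ whenever $s$ does, and the trace is surjective.
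\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume (3). The cases $i>d$ and $j\geq d$ are trivial, the case $i=d$ follows from rationality, and the remaining case is Theorem \ref{thm:A}(1). So (3) implies (1), and (1) clearly implies (2).

Suppose that (3) fails, and put $a\coloneqq d-i$ and $b\coloneqq d-j$. Then $a,b\geq1$ and $a+b<d$. If $a=b=1$, then $d=3$, and (2) fails by Propositions \ref{prop:cone} and \ref{prop:surface}.

Otherwise, $r\coloneqq a+b-2$ satisfies $1\leq r\leq d-2$. Write $d-2=n_1+\dots+n_r$ with all $n_\nu\geq1$. For $1\leq\nu\leq r$, let $(Z_\nu,\Sigma_\nu,A_\nu)$ be given by Lemma \ref{lem:factor} in dimension $n_\nu$. We use the pair $(1,0)$ for $a-1$ of these indices and the pair $(0,1)$ for the other $b-1$. We arrange that all the denominators are distinct primes different from $p$.

Choose a prime $\ell$ larger than $p$ and all these denominators, and so large that (V3) applies to $mA_\nu$ for all $m\geq\ell$ and $1\leq\nu\leq r$. Let $(Z_0,\Sigma_0,A_0)$ be the projective line of Lemma \ref{lem:line} for this $\ell$. On
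\[
Z\coloneqq Z_0\times Z_1\times\dots\times Z_r,
\]
let $\Sigma$ and $A$ be the sums of the pullbacks of the $\Sigma_\nu$ and of the $A_\nu$. Then $\dim Z=d-1$. The three components coming from $Z_0$ are disjoint, and their denominators are divisors of $p\ell$ greater than one. So the conditions on denominators in Proposition \ref{prop:cone} hold.

We check that $A$ is admissible. The sheaf $\sO_Z(mA)$ is the external tensor product of the $\sO_{Z_\nu}(mA_\nu)$, so we can use the K\"unneth formula.
\begin{itemize}
\item If $m=0$ or $m\geq\ell$, then no factor of $\sO_Z(mA)$ has higher cohomology.
\item If $0<m<\ell$, then $\sO_Z(mA)$ has no cohomology, by Lemma \ref{lem:line}(2).
\item If $m\geq\ell$, or if $m>0$ and $p\nmid m$, then every factor of $\sO_Z(-mA)$ has cohomology only in top degree. For $\nu\geq1$ this is (V3) or Lemma \ref{lem:factor}(2), and for $\nu=0$ the degree is negative.
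\item If $0<m<\ell$ and $p\mid m$, then $\sO_Z(-mA)$ has no cohomology, by Lemma \ref{lem:line}(3).
\end{itemize}

Finally, take the external product of the nonzero classes given by Lemma \ref{lem:line}(4) and Lemma \ref{lem:factor}(3). It consists of $a$ global one-forms and $b-1$ classes in $H^1$ of a line bundle. By the K\"unneth formula,
\[
H^{b-1}\big(Z,\Omega^a_Z(\log\Sigma)(-pA)\big)\neq0 .
\]
Proposition \ref{prop:cone} now shows that (2) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Apply Proposition \ref{prop:f} with $(n,m)=(j,d-1)$, and then Proposition \ref{prop:uv}. This gives both nonvanishing statements. It remains to check the singularities of $X=\{uv=f^2\}$.

Let $\m$ be the maximal ideal of a singular point in the ambient polynomial ring, and let $q$ be a power of $p$. The coefficient of $u^{q-1}v^{q-2}$ in $u(uv-f^2)^{q-1}$ is $f^2$. Hence $u(uv-f^2)^{q-1}\notin\m^{[q]}$ for $q\gg0$. Since $X$ is smooth where $u\neq0$, it is strongly $F$-regular by Glassbrenner's criterion \cite{Gla96}.

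Since $X$ is flat over $T_0$, the structure sheaf of $X\times_{T_0}T$ has derived pushforward $\sO_X$. This fiber product is defined by $uv=f^2$, where $\Div_T(f)$ has snc support, so it is a normal toroidal variety. A toroidal resolution of it is therefore a resolution of $X$ whose structure sheaf has derived pushforward $\sO_X$. As $X$ is a hypersurface, it is Cohen--Macaulay, and so it has rational singularities.
\end{proof}

\end{document}
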